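# Exactly when regular hyperdoctrines are double functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siqueira represents regular hyperdoctrines over an adequate triple $(\mathsf C,L,R)$ by lax symmetric monoidal double functors on spans. His proof uses that $L$ contains the projections. His converse assumes that $L$ contains the diagonals and that the double functor is strict. We remove strictness, allow any symmetric monoidal double category with companions as target, and obtain an equivalence of categories. Our main result replaces the two hypotheses on $L$ by strictly weaker ones. We prove these necessary and sufficient whenever $R$ contains the projections and one of $L,R$ is stable under pullback.

## 1. Introduction

An *adequate triple* $\mathfrak C=(\mathsf C,L,R)$ is a category with two classes of maps, each containing the isomorphisms and closed under composition. Every cospan with one leg in $L$ and the other in $R$ must have a pullback, whose opposite sides lie in $L$ and $R$ respectively. These squares are the *$\mathfrak C$-pullbacks*.

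Throughout, $\mathfrak C$ is *cartesian*: $\mathsf C$ has finite products, and $L$ and $R$ are closed under products. We choose a universe in which $\mathsf C$ is small. A class is *stable* if its members can be pulled back along all maps and the pullbacks remain in the class. For example, $L$ is stable if $R$ consists of all maps.

A *target* is a symmetric monoidal pseudo double category $\mathbb D$ in which every tight arrow has a companion. The quintets $\mathbb Qt(\mathcal K)$ of a symmetric monoidal 2-category are an example. A *commuter double functor* is a lax symmetric monoidal pseudo double functor $\mathbb Span(\mathfrak C)^{op}\to\mathbb D$ whose laxators are companion commuter transformations. Section 2 recalls the remaining definitions. We study two statements.

- **(E)** Every regular hyperdoctrine in $\mathbb D$ extends to a commuter double functor.
- **(T)** The tight part of every commuter double functor into $\mathbb D$ is a regular hyperdoctrine.

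### Previous results

The main theorem of Siqueira [Si] concerns $\mathbb D=\mathbb Qt(\mathcal K)$. It asserts (E), and it asserts (T) for *strict* double functors when $L$ contains all diagonals. The proof of (E) uses that $L$ contains all projections. This does not follow from the printed definition of a cartesian triple, and some such hypothesis is needed (Example 2).

The non-monoidal universal property of double categories of spans goes back to Dawson, Paré and Pronk [DPP]; see also [N, Al]. Lax monoidal universal properties of $(\infty,2)$-categories of spans are due to Macpherson [M], Cnossen–Lenz–Linskens [CLL] and Carmeli–Kapon–Nissan [CKN]. There the backward class $L$ consists of all maps.

The Frobenius and Künneth formulas are known to be equivalent when Beck–Chevalley holds for the pullbacks arising from finite products; see Shulman [Sh] and Ponto–Shulman [PS, §8]. Abbadini and Guffanti [AG] study when the standard Beck–Chevalley conditions imply the others for Boolean hyperdoctrines. I know of no earlier necessary condition on a triple for (E) or (T).

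### New results

**Theorem A.** *For every $\mathfrak C$ and every target $\mathbb D$, taking tight parts is a surjective-on-objects equivalence from*

- *lax symmetric monoidal pseudo double functors $\mathbb Span(\mathfrak C)^{op}\to\mathbb D$, with monoidal tight transformations, to*
- *existential structures in $\mathbb D$, with monoidal natural transformations.*

*Commuter double functors correspond exactly to Künneth structures.*

The proof adapts the known arguments for spans. The main new result is Theorem B, which needs one definition.

Let $W$ be a class of arrows in a category, and let $g:X\to Y$ be an arrow. The category $\mathrm{Fact}(g)$ of factorisations $X\to Z\to Y$ of $g$ has an initial object ($Z=X$) and a terminal object ($Z=Y$). Its *reachable* objects form the smallest class containing the terminal object such that, for each morphism $z\to z'$:

- if $z$ is reachable, so is $z'$;
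- if $z'$ is reachable and the underlying arrow lies in $W$, then $z$ is reachable.

Write $g\in W^\sharp$ if the initial object is reachable. Clearly $W\subseteq W^\sharp$. For stable $L$, Lemma 1 shows that $g\in L^\sharp$ just when $gr\in L$ for some split epimorphism $r$.

**Theorem B.** *Suppose $R$ contains every map $!_X:X\to1$, so that the ordinary existential quantifiers exist.*

1. *The following are equivalent:*
   - *(a) (E) holds for every target;*
   - *(b) (E) holds for $\mathbb Qt(\mathrm{Pos})$;*
   - *(c) every $!_X$ lies in $L^\sharp$.*
2. *If $L$ or $R$ is stable, the following are equivalent:*
   - *(a) (T) holds for every target;*
   - *(b) (T) holds for $\mathbb Qt(\mathrm{Pos})$;*
   - *(c) every diagonal $\Delta_B$ lies in $L^\sharp$.*

*The implications (c)⇒(a) do not need the assumption $!_X\in R$. Moreover, for an arbitrary cartesian triple, (T) holds for every target if each $B$ admits a split epimorphism $r$ with $\Delta_Br\in L$.*

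When (E) and (T) both hold, Theorem A gives an equivalence between the categories of regular hyperdoctrines and commuter double functors. Siqueira's theorem follows from the special case $!_X\in L$ and $r=1$.

The counterexamples for part 1, and for part 2 with $L$ stable, are classical: their fibres are complete lattices with meet as tensor product. Section 7 shows that neither side hypothesis of Theorem B can be deleted. It also decides (E) and (T) for the Serre-fibration and lens triples of [Si].

## 2. Definitions

Given a target $\mathbb D$, let $\mathcal K$ be its loose bicategory, with 2-cells pointing from the bottom of a globular cell to its top. We suppress coherence isomorphisms and use the same letter for a tight arrow and its companion. We use these standard facts [GP, Sh, DPP].

- Cells with top $M$, bottom $N$, left side $p$ and right side $q$ correspond bijectively to 2-cells $Np\Rightarrow qM$, their *transposes*. Composition corresponds to pasting.
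- A conjoint of $q$ is a left adjoint $q_!\dashv q$ in $\mathcal K$.
- Pseudo double functors preserve companions and conjoints, together with their binding cells.

A cell is a *companion commuter* if its transpose is invertible [P]. A *companion commuter transformation* is a tight transformation whose cell components are companion commuters.

Let $q,q'$ be tight arrows with left adjoints. A *square* $(p,p'):q\to q'$ is a pair of tight arrows with $q'p=p'q$. It is *exact* if its mate $q'_!p'\Rightarrow pq_!$ is invertible. Mates respect pasting in both directions [KS] and are preserved by $\otimes$. Thus exact squares are closed under both kinds of pasting and under $\otimes$. A square is exact if $q,q'$ are identities or $p,p'$ are isomorphisms.

For a functor $P:\mathsf C^{op}\to\mathbb D_0$ into the tight category, write $g^*=Pg$. A commutative square $\sigma:h\to k$ in $\mathsf C$, with $v$ on domains and $u$ on codomains, gives a square $P\sigma=(u^*,v^*):k^*\to h^*$. Call $P$ *existential* if

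- $f^*$ has a left adjoint $f_!$ for each $f\in R$, and
- $P\sigma$ is exact for each $\mathfrak C$-pullback $\sigma$, viewed as a morphism between its $R$-sides.

The second condition is the Beck–Chevalley condition.

An *existential structure* is an existential functor with a lax symmetric monoidal structure $\mu_{X,Y}:PX\otimes PY\to P(X\times Y)$, $I\to P1$. For quintets this unwinds the definition of an existential symmetric monoidal structure in [Si]. The fibrewise product is $m_X=\Delta_X^*\mu_{X,X}$.

For $f:A\to B$ in $R$ there are squares
$$\kappa_{X,f}=(\mu_{X,B},\mu_{X,A}):\ 1_{PX}\otimes f^*\to(1_X\times f)^*,$$
$$\phi_f=(m_B,\ m_A(f^*\otimes1)):\ 1_{PB}\otimes f^*\to f^*.$$
The structure is *Künneth* if all $\kappa_{X,f}$ are exact. It is a *regular hyperdoctrine* if all $\phi_f$ are exact, which is the Frobenius law. For posets, writing $\boxtimes$ for $\mu$ and $\otimes$ for $m$, the two conditions read
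$$(1\times f)_!(x\boxtimes a)=x\boxtimes f_!a,\qquad f_!(f^*b\otimes a)=b\otimes f_!a.$$

## 3. Proof of Theorem A

Write $e$ for loose identities, $\odot$ for horizontal composition, and $\beta\cdot\alpha$ for the vertical composite with $\alpha$ on top. Write a span as $M=(l,r)$, with apex $|M|$, $l\in L$ and $r\in R$.

The unit $l^*\Rightarrow r^*r_!l^*$ is the transpose of a cell with top $r_!l^*$, bottom $e_{P|M|}$ and sides $l^*,r^*$. This cell is *cartesian*: every cell with the same bottom and sides $l^*p,r^*q$ factors uniquely through it by a cell with sides $p,q$. Indeed, 2-cells $l^*p\Rightarrow r^*qN$ correspond by adjunction to 2-cells $r_!l^*p\Rightarrow qN$.

**Analysing a double functor.** Let $Q$ be a pseudo double functor with tight part $P$ and constraints
$$\gamma_{M,N}:QM\odot QN\to Q(M\odot N),\qquad \gamma_X:e_{PX}\to Qe_X.$$
The identity of $|M|$ defines a cell $c_M:M\to e_{|M|}$ in $\mathbb Span(\mathfrak C)^{op}$. Put $\theta_M=\gamma_{|M|}^{-1}\cdot Qc_M$.

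We have $M\cong(l,1)\odot(1,r)$, the composite of the companion of $l^{op}$ and the conjoint of $r^{op}$. The cell $c_M$ is the horizontal composite of their binding cells. Hence $r_!$ exists, $QM\cong r_!l^*$, and $\theta_M$ is the cartesian cell above.

Let $\alpha:M\to N$ be a cell with apex map $a:|N|\to|M|$. For composable spans $M,N$, let $p,q$ be the projections from $|M\odot N|$ to $|M|,|N|$. Then
$$\theta_N\cdot Q\alpha=e_{a^*}\cdot\theta_M,\tag{1}$$
$$\theta_{M\odot N}\cdot\gamma_{M,N}=(e_{p^*}\cdot\theta_M)\odot(e_{q^*}\cdot\theta_N),\tag{2}$$
$$\theta_{e_X}\cdot\gamma_X=1.\tag{3}$$
These follow by applying $Q$ to the corresponding equations between the cells $c_M$.

Let $M=(l,r)$ and $N=(l',r')$. Taking adjuncts in (2) identifies the transpose of $\gamma_{M,N}$ with the whiskered mate
$$r'_!\,(q_!p^*\Rightarrow l'^*r_!)\,l^*.\tag{4}$$
Taking $l$ and $r'$ to be identities shows that $P$ is existential.

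**Constructing a double functor.** Conversely, let $P$ be existential. Put $QM=r_!l^*$, with its cartesian cell $\theta_M$. Use (1)–(3) to define $Q\alpha$ and the constraints.

Each axiom can be checked after composing with a cartesian cell $\theta$. The two sides then have the following common values.

- For functoriality on cells with apex maps $a,b$, the value is $e_{(ab)^*}\cdot\theta_M$. Identity cells give $\theta_M$.
- For naturality of $\gamma_{M,N}$ in cells with apex maps $a,b$, it is $(e_{(ap')^*}\cdot\theta_M)\odot(e_{(bq')^*}\cdot\theta_N)$, where $p',q'$ are the projections of the bottom composite.
- For naturality of $\gamma_X$ in $g$, it is $e_{g^*}$.
- For associativity, it is the horizontal composite of the three cells $e_{p_i^*}\cdot\theta_{M_i}$, where the $p_i$ are the projections of the triple pullback.
- For either unit axiom, it is $\theta_M$.

The cell $\gamma_{M,N}$ is invertible by (4). The cell $\gamma_X$ is invertible by (3), since identity cells are also cartesian. So $Q$ is a pseudo double functor extending $P$.

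**Transformations.** Let $Q,Q'$ have tight parts $P,P'$, and let $\rho:P\to P'$ be natural. By naturality at $c_M$ and the unit axiom, any tight transformation extending $\rho$ satisfies
$$\theta'_M\cdot\rho_M=e_{\rho_{|M|}}\cdot\theta_M.\tag{5}$$
This equation has a unique solution $\rho_M$. These solutions satisfy cell naturality, the composition axiom and the unit axiom: compose with $\theta'$ and use (1), (2) and (3) respectively. Restriction to tight parts is therefore fully faithful.

By (5), the transpose of $\rho_{(l,r)}$ is the mate of the naturality square of $\rho$ at $r$, whiskered with $l^*$.

**Monoidal structures.** Apply full faithfulness to the triples $\mathfrak C^n$ for $0\le n\le3$, using $\mathbb Span(\mathfrak C^n)=\mathbb Span(\mathfrak C)^n$. Laxators on $P$ extend uniquely to laxators on $Q$. The axioms for lax symmetric monoidal functors and for monoidal transformations are equations between tight transformations, so they can be checked on tight parts. This proves the equivalence.

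The unit laxator is always a companion commuter transformation. By the description of $\rho_{(l,r)}$, the binary laxator is one exactly when all squares
$$\mu:r^*\otimes r'^*\to(r\times r')^*\qquad(r,r'\in R)$$
are exact. These include the Künneth squares. Conversely, the square for $(r,r')$ is a pasting of squares for $(1,r')$ and $(r,1)$. The first is a Künneth square, and the second is isomorphic to one by symmetry. ∎

Thus **(E) says that Frobenius implies Künneth, and (T) says that Künneth implies Frobenius.**

## 4. Sufficiency

**Lemma 1.**

1. *If $g\in W^\sharp$, every functor $\Phi$ on $\mathrm{Fact}(g)$ that inverts the $W$-morphisms inverts the morphism from the initial to the terminal object.*
2. *If $L$ is stable, then $g\in L^\sharp$ if and only if $gr\in L$ for some split epimorphism $r$.*

*Proof.* (1) Write $0,1$ for the initial and terminal objects, and $i_z:0\to z$, $t_z:z\to1$ for the unique maps. A path witnessing reachability gives a morphism $j:\Phi1\to\Phi0$, composed of morphisms $\Phi v$ and $(\Phi w)^{-1}$. Each factor commutes with the cone $\Phi i$ and the cocone $\Phi t$. Hence $j\,\Phi(i_1)=1$ and $\Phi(t_0)\,j=1$. Since $i_1=t_0$, the claim follows.

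(2) Consider the objects $z$ admitting a morphism $z'\to z$ such that $z'\to1$ is in $L$. They are reachable, include $1$, and are closed under the first rule. They are closed under the second rule by pulling back the given $L$-morphism along $z'\to z$. So they are exactly the reachable objects. For $z=0$ this is the stated condition. ∎

Let $\mathsf A$ be the full subcategory of the arrow category of $\mathsf C$ on the maps in $R$. Let $W$ be the class of $\mathfrak C$-pullbacks in $\mathsf A$.

**Lemma 2.** *If $P$ is existential and $\sigma\in W^\sharp$, then $P\sigma$ is exact.*

*Proof.* Let $\sigma:k'\to k$. To a factorisation $k'\to h\to k$ assign the 1-cell $u^*h_!v^*$. Here $u:\operatorname{cod}k'\to\operatorname{cod}h$ and $v:\operatorname{dom}h\to\operatorname{dom}k$ are the given components. To a morphism of factorisations assign its whiskered mate.

Since mates respect composition, this is a functor from $\mathrm{Fact}(\sigma)$ to a hom-category of $\mathcal K$. It inverts $W$ and sends $0\to1$ to the mate of $P\sigma$. Apply Lemma 1. ∎

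For $f:A\to B$ in $R$, let $\Pi_{X,f}:1_X\times f\to f$ be the square of projections.

**Lemma 3.** *Let $P$ be existential.*

1. *If $!_X\in L^\sharp$, then $P\Pi_{X,f}$ is exact.*
2. *Let $\sigma:k'\to k$ in $\mathsf A$ be a pullback square with codomain component $g$. Suppose that $R$ is stable and $g\in L^\sharp$, or that $gr\in L$ for a split epimorphism $r$. Then $P\sigma$ is exact.*

*Proof.* By Lemma 2 it suffices to show that the squares lie in $W^\sharp$.

For (1), the assignment $Z\mapsto1_Z\times f$ defines a functor $\mathrm{Fact}(!_X)\to\mathrm{Fact}(\Pi_{X,f})$. It preserves the initial and terminal objects and sends $L$ into $W$, so it preserves reachability.

In the first case of (2), pulling back $k$ defines such a functor $\mathrm{Fact}(g)\to\mathrm{Fact}(\sigma)$. In the second case, let $h$ be the pullback of $k$ along $gr$. A section of $r$ makes $h$ an object of $\mathrm{Fact}(\sigma)$. Its map to the terminal object lies in $W$, and $r$ induces a map from it to the initial object. ∎

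Let $\Gamma_f:f\to1_B\times f$ be the pullback square with components $(f,1_A)$ and $\Delta_B$. Naturality of $\mu$ gives the following identities of squares, which underlie the comparison in [Sh, PS, Si]:
$$\kappa_{X,f}=\phi_{1_X\times f}\circ\big((\pi_X^*,\pi_X^*)\otimes P\Pi_{X,f}\big),\qquad \phi_f=P\Gamma_f\circ\kappa_{B,f}.$$
Here $(\pi_X^*,\pi_X^*):1_{PX}\to1_{P(X\times B)}$ is exact.

The first identity and Lemma 3(1) prove (c)⇒(a) in part 1 of Theorem B. The second identity, with Lemmas 1(2) and 3(2), proves (c)⇒(a) in part 2 and the last assertion of the theorem.

The implications (a)⇒(b) are trivial. It remains to construct counterexamples when (c) fails.

## 5. Frobenius without Künneth

**Proposition 4.** *If $!_X\in R\setminus L^\sharp$, there is a regular hyperdoctrine of power sets that is not Künneth.*

*Proof.* We compose the power-set doctrine with a functor to sets, a device also used in [AG].

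Let $J$ be the class of reachable objects $u:X\to Z$ of $\mathrm{Fact}(!_X)=X/\mathsf C$. It is closed under postcomposition. If $l\in L$ and $lu\in J$, then $u\in J$. It contains $!_X$ but not $1_X$. Define a functor
$$FZ=(\mathsf C(X,Z)\times\{0,1\})/\!\sim,$$
identifying $(u,0)$ with $(u,1)$ exactly when $u\in J$.

Let $PZ$ be the power set of $FZ$, with intersection as product. Direct images are left adjoint to inverse images and satisfy Frobenius.

For Beck–Chevalley, it suffices that $F$ send $\mathfrak C$-pullbacks to weak pullbacks. Let $l\in L$ and $k\in R$ have the same codomain, and suppose $[lu,i]=[kv,j]$. Then $lu=kv$. Also either $i=j$, or $lu\in J$ and hence $u\in J$. In both cases $[u,i]=[u,j]$. So the element $[(u,v),j]$ over the pullback maps to both $[u,i]$ and $[v,j]$.

Now let $x=\{[1_X,0]\}$, $a=\{[1_X,1]\}$ and $f={!_X}$. Since $1_X\notin J$, no element of $F(X\times X)$ has first projection in $x$ and second projection in $a$. Thus $x\boxtimes a=\varnothing$. But $F1$ is a singleton, so $f_!a=F1$ and $x\boxtimes f_!a\ne\varnothing$. ∎

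This completes part 1 of Theorem B.

## 6. Künneth without Frobenius

**Proposition 5.** *Suppose $L$ or $R$ is stable. Let $f:A\to B$ be a non-invertible split epimorphism in $R$, and suppose $\Delta_B\notin L^\sharp$. Then some poset-valued Künneth structure fails Frobenius at $f$. If $L$ is stable, its fibres can be taken to be complete lattices with meet as product.*

This completes part 2 of Theorem B. Indeed, if $\Delta_B\notin L^\sharp$, then $\Delta_B$ is not invertible, so we may take $f$ to be a projection $B\times B\to B$.

Both constructions use that $f$ is not a split monomorphism.

### 6.1. The case where $L$ is stable

We use the closed predicates of a Kripke model. The construction imitates the failure of Frobenius for closed subsets of topological spaces, with $L$ playing the role of the open maps.

**Stages and predicates.** Let $N$ be the class of maps into $B$ that are not split epimorphisms. It is closed under precomposition.

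A *stage* is a triple $\Sigma=(S,\beta,\alpha)$ with
$$\beta\subseteq\mathsf C(S,B),\qquad\alpha\subseteq\mathsf C(S,A),\qquad\beta\cap f\alpha\subseteq N.$$
A morphism $\Sigma_1\to\Sigma$ is a map $v:S_1\to S$ with $\beta v\subseteq\beta_1$ and $\alpha v\subseteq\alpha_1$.

A *predicate* on $T$ is a family of subsets $\varphi(\Sigma)\subseteq\mathsf C(S,T)$ closed under precomposition with stage morphisms. Unions, intersections, inverse images $g^*\varphi$, direct images $g[\varphi]$ and cartesian products $\psi\boxtimes\varphi$ are formed stagewise. Direct images satisfy Beck–Chevalley because $\mathsf C(S,-)$ preserves pullbacks.

**Neighbourhoods.** A *neighbourhood* of $\Sigma$ consists of
$$y\in\beta,\qquad l=(p,q):Z\to S\times B\text{ in }L,\qquad u:S\to Z\text{ with }lu=(1,y).$$
Pulling back $l$ along $1\times f$ gives $E=Z\times_BA$, with projections $h:E\to Z$ and $w:E\to A$. Both $h$ and $p$ are split epimorphisms. Put
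$$\Sigma'=(E,\ \beta ph,\ \alpha ph\cup\{w\}).$$

We check that $\Sigma'$ is a stage. Let $y_1\in\beta$. If $y_1ph=fxph$ with $x\in\alpha$, then $y_1=fx\in N$, so $y_1ph\in N$.

Suppose instead that $y_1ph=fw=qh$. Then $q=y_1p$, and $y_1=qu=y$. If $y$ had a section $z$, the pullback of $l=(p,yp)$ along $z\times1:B\times B\to S\times B$ would have the form $\Delta_Br$. It would lie in $L$, and $uz$ would induce a section of $r$. This contradicts $\Delta_B\notin L^\sharp$. Hence $y\in N$, and again $y_1ph\in N$.

So $\Sigma'$ is a stage, and $ph:\Sigma'\to\Sigma$ is a stage morphism.

**The closure operator.** Define
$$D\varphi(\Sigma)=\{tu\mid (y,l,u)\text{ is a neighbourhood of }\Sigma,\ t:Z\to T,\ th\in\varphi(\Sigma')\}.$$

This is a predicate. Given $v:\Sigma_1\to\Sigma$, pull back $l$ along $v\times1$. We obtain a neighbourhood $(yv,l_1,u_1)$ and a map $\bar v:Z_1\to Z$ with $\bar vu_1=uv$. The induced map $E_1\to E$ is a stage morphism $\Sigma_1'\to\Sigma'$. Thus $t\bar v$ witnesses $tuv\in D\varphi(\Sigma_1)$.

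The operator $D$ preserves unions and has three further properties.

**(D1)** $Dg^*\varphi\subseteq g^*D\varphi$ for every $g$. To see this, replace a witness $t$ by $gt$.

**(D2)** Equality holds in (D1) when $g:T'\to T$ is in $L$. Suppose $gt'=tu$ with $th\in\varphi(\Sigma')$. Put $Z_1=Z\times_TT'$. The composite $Z_1\to Z\to S\times B$ lies in $L$, and with $(u,t'):S\to Z_1$ it forms a neighbourhood. The induced map $E_1\to E$ is a stage morphism. So the projection $Z_1\to T'$ witnesses $t'\in Dg^*\varphi(\Sigma)$.

**(D3)** $\psi\boxtimes D\varphi\subseteq D(\psi\boxtimes\varphi)$. If $\xi\in\psi(\Sigma)$, then $\xi ph\in\psi(\Sigma')$. So a witness $t$ for $tu$ gives the witness $(\xi p,t)$ for $(\xi,tu)$.

Let $PT$ be the complete lattice of *closed* predicates, those with $D\varphi\subseteq\varphi$. Meets are intersections, and inverse images preserve closed predicates by (D1). The closure of a predicate is $\overline\varphi=\bigcup_{n\ge0}D^n\varphi$. Thus $k_!\varphi=\overline{k[\varphi]}$ defines a left adjoint to $k^*$.

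By (D2), closure commutes with inverse image along $L$, which gives Beck–Chevalley. By (D3),
$$\psi\boxtimes k_!\varphi\subseteq\overline{\psi\boxtimes k[\varphi]}=(1\times k)_!(\psi\boxtimes\varphi).$$
The reverse inclusion is the mate. So $P$, with meet as product, is Künneth.

**Failure of Frobenius.** Define predicates $b,c$ on $B$ and $a$ on $A$ by
$$b(\Sigma)=\beta,\qquad c(\Sigma)=N\cap\mathsf C(S,B),\qquad a(\Sigma)=\alpha\cup f^*c(\Sigma).$$

The predicate $c$ is closed because $u$ factors through the split epimorphism $h$. The predicate $b$ is closed because $th=y_1ph$ implies $tu=y_1$.

For $a$, the same two arguments handle $th\in f^*c(\Sigma')$ and $th\in\alpha ph$. The remaining case is $th=w$. Then $ft=q$, so $ftu=y$. If $y$ had a section $z$, then $x=(uzf,1_A)$ would be a map $A\to E$, and
$$1_A=wx=thx=tuzf.$$
This would make $f$ a split monomorphism. Hence $y\in N$ and $tu\in f^*c(\Sigma)$. So $a$ is closed.

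The definition of a stage gives $f^*b\wedge a\le f^*c$. Therefore $f_!(f^*b\wedge a)\le c$.

At the stage $\Sigma_0=(B,\{1_B\},\varnothing)$, take the neighbourhood $l=1_{B\times B}$, $u=\Delta_B$, and put $t=q$. Then $th=fw\in f[a](\Sigma_0')$. So $1_B=tu$ belongs to $(b\wedge f_!a)(\Sigma_0)$. But $1_B\notin c(\Sigma_0)$, so Frobenius fails. ∎

### 6.2. The case where $R$ is stable

We start with a doctrine of spans, as in existential completions [Tr]. We then attach to certain spans a set of points recording reachability. Fix a section $s$ of $f$.

**Spans.** For $d\subseteq\{\mathsf a,\mathsf b\}$, define
$$Y_\varnothing=1,\qquad Y_{\mathsf a}=A,\qquad Y_{\mathsf b}=B,\qquad Y_{\mathsf{ab}}=B\times A.$$
Let $S_d(T)$ be the poset reflection of the category of spans $T\xleftarrow hE\xrightarrow wY_d$ with $h\in R$. Pullback defines $g^*$ for every $g$. Composition defines $k_!\dashv k^*$ for $k\in R$, and Beck–Chevalley holds.

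For disjoint $d,d'$, products of spans give
$$\boxtimes:S_d(T)\times S_{d'}(T')\to S_{d\cup d'}(T\times T').$$
These products are natural, associative, symmetric and unital. They commute with $k_!$ in each variable.

For $x\in S_\varnothing(T)$, let $|x|$ be the set of maps $B\to T$ that factor through its left leg. Then
$$|g^*x|=g^{-1}|x|,\qquad|k_!x|=k|x|,\qquad|x\boxtimes x'|=|x|\times|x'|.$$

**Distinguished points.** For $\varphi=(h,w)\in S_{\mathsf{ab}}(T)$, with $w=(w_B,w_A)$, define two subsets of $\mathsf C(B,T)$.

- $t\in U_1\varphi$ if some $v:A\to E$ satisfies $hv=tf$ and $wv=(f,1_A)$.
- $t\in U_2\varphi$ if some $e:B\to E$ satisfies $he=t$ and $we=(1_B,s)$, and the factorisation
$$B\xrightarrow{e}E\xrightarrow{(w_B,\,fw_A)}B\times B$$
is reachable in $\mathrm{Fact}(\Delta_B)$.

Both sets increase along maps of spans. So $U\varphi=U_1\varphi\cap U_2\varphi$ is well defined and monotone. It has three further properties.

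**(U1)** $U(g^*\varphi)\subseteq g^{-1}U\varphi$, with equality for $g\in L$.

For $U_1$, equality always holds by the pullback property. For $U_2$, the projection $E\times_TT'\to E$ is a morphism of the factorisations in question. It lies in $L$ when $g$ does, because $h\in R$. The two reachability rules give the claim.

**(U2)** $U(x\boxtimes\varphi)=|x|\times U\varphi$ for $x\in S_\varnothing(T')$.

For $U_1$, this holds because $f$ is a split epimorphism. For $U_2$, let $E'$ be the apex of $x$, and consider $(e',e):B\to E'\times E$ with $we=(1_B,s)$. The projection $E'\times E\to E$ and the map $(e'w_B,1):E\to E'\times E$ are both morphisms of factorisations. So one factorisation is reachable exactly when the other is.

**(U3)** $U(\beta\boxtimes\alpha)=U_1(\beta\boxtimes\alpha)$ for $\beta\in S_{\mathsf b}(T)$ and $\alpha\in S_{\mathsf a}(T')$.

If $v=(v_1,v_2)$ witnesses membership in $U_1$, take $e=vs$. The map $v_1s\times v_2s$ is a morphism from the terminal factorisation to the one defined by $e$. The latter is therefore reachable.

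**The structure.** Put
$$P_{\mathsf{ab}}(T)=\{(\varphi,V)\mid \varphi\in S_{\mathsf{ab}}(T),\ U\varphi\subseteq V\subseteq\mathsf C(B,T)\},$$
ordered componentwise. Let $PT$ be the disjoint union of posets
$$S_\varnothing(T)\sqcup S_{\mathsf a}(T)\sqcup S_{\mathsf b}(T)\sqcup P_{\mathsf{ab}}(T)\sqcup\{*\}.$$
The maps $g^*$ and $k_!$ preserve the summands. On $P_{\mathsf{ab}}$ they are
$$g^*(\varphi,V)=(g^*\varphi,g^{-1}V),\qquad k_!(\varphi,V)=(k_!\varphi,\ kV\cup U(k_!\varphi)).$$
By (U1), $g^*$ is well defined, and $k_!\dashv k^*$ is immediate. Beck–Chevalley follows from the equality in (U1) and the fact that $\mathsf C(B,-)$ preserves pullbacks.

Write $j\varphi=(\varphi,U\varphi)$. Applying (U1) to $\varphi\le k^*k_!\varphi$ gives $kU\varphi\subseteq U(k_!\varphi)$. Hence $k_!j=jk_!$.

Define products in $P$ as follows. Products involving $*$ or overlapping degrees are $*$. Products of total degree smaller than $\mathsf{ab}$ are products of spans. Up to symmetry, the remaining cases are
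$$(\beta,\alpha)\mapsto j(\beta\boxtimes\alpha),\qquad (x,(\varphi,V))\mapsto(x\boxtimes\varphi,\ |x|\times V).$$
The first is natural by (U3), since $U_1$ commutes with all pullbacks. The second is well defined by (U2), and is natural.

Symmetry and unitality are immediate. Only two types of triple product need an associativity check. For degrees $(\varnothing,\varnothing,\mathsf{ab})$, in any order, use $|x\boxtimes x'|=|x|\times|x'|$. For degrees $(\varnothing,\mathsf a,\mathsf b)$, in any order, both bracketings equal $j$ of the product of spans, by (U2).

The first product commutes with $k_!$ in each variable because $k_!j=jk_!$. For the second, (U2) shows that applying $(1\times k)_!$ and $(k\times1)_!$ gives the respective second components
$$|x|\times(kV\cup U(k_!\varphi)),\qquad k|x|\times(V\cup U\varphi)=|k_!x|\times V.$$
These are the required values, so $P$ is Künneth.

**Failure of Frobenius.** Let $a\in S_{\mathsf a}(A)$ and $b\in S_{\mathsf b}(B)$ be the identity spans. The map $v=(f,1_A)$ witnesses $\Delta_B\in U_1(b\boxtimes f_!a)$. By (U3), the second component of $b\otimes f_!a$ contains $1_B$.

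On the other hand, $U_1(b\boxtimes a)$ is empty, since $tf=(f,1_A)$ would make $f$ a split monomorphism. So the second component of $f^*b\otimes a$ is empty. It follows that $f_!(f^*b\otimes a)=j\psi$, where $\psi$ is the span
$$B\xleftarrow fA\xrightarrow{(f,1)}B\times A.$$
An element of $U_2\psi$ would give a reachable factorisation $B\to A\xrightarrow{(f,f)}B\times B$. The map $f$ sends this to the initial factorisation, contradicting $\Delta_B\notin L^\sharp$. Thus $U\psi$ is empty, and Frobenius fails. ∎

This proves Proposition 5 and Theorem B.

## 7. Consequences and examples

When quantification is allowed along all maps, the answer is particularly simple.

**Corollary C.** *Let $R$ consist of all maps. Then (E) and (T) both hold for all targets if and only if every map $g$ admits a split epimorphism $r$ with $gr\in L$. In that case every existential functor satisfies Beck–Chevalley for all pullback squares of $\mathsf C$.*

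*Proof.* The class $L$ is stable, so Theorem B and Lemma 1 give sufficiency.

For necessity, let $g:X\to Y$. The same results give split epimorphisms $r_1:X'\to X$ and $r_2:Z\to Y$ with $!_{X'}\in L$ and $\Delta_Yr_2\in L$. Pull back $\Delta_Yr_2$ along $gr_1\times1$. The result is an $L$-map $(r_3,gr_1r_3)$ into $X'\times Y$. Here $r_3$ is a pullback of $r_2$, hence a split epimorphism. Composing with the projection $X'\times Y\to Y$, which lies in $L$, gives $gr_1r_3\in L$.

The last assertion is Lemma 3(2). ∎

**Example 1: the new hypotheses are strictly weaker.** In $\mathsf{Set}$, let $R$ be all maps. Let $L$ consist of the bijections and the maps whose fibres are all empty or infinite. This is a cartesian adequate triple, and $L$ contains neither $2\to1$ nor $\Delta_2$. But any $g:X\to Y$ lies in $L$ after precomposition with $X\times\mathbb N\to X$. So (E) and (T) hold.

**Example 2: (E) needs a hypothesis.** For $(\mathsf{Set},\text{injections},\text{all})$, Lemma 1 gives $L^\sharp=L$. So (T) holds and (E) fails.

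**Example 3: Serre fibrations.** Consider the triple in [Si] consisting of compactly generated spaces, Serre fibrations and all maps. Serre fibrations are closed under retracts, so $L^\sharp=L$. Every $X\to1$ is a Serre fibration, but the diagonal of $[0,1]$ is not. So (E) holds and (T) fails, even for meet-semilattice fibres.

**Example 4: lenses.** Let $\pi:\mathsf E\to\mathsf B$ be a fibration with fibred finite products over a category with finite limits. Let $L$ be the maps over isomorphisms and $R$ the cartesian maps. Then $R$ is stable. Lemma 1(1), applied to $\pi$, gives $L^\sharp=L$.

Suppose some $G\in\mathsf B$ is not subterminal, and let $X$ be terminal in its fibre. The maps $X\to1$ and $X\times X\to X$ are cartesian, while $!_X,\Delta_X\notin L$. By Propositions 4 and 5, both (E) and (T) fail.

The last two examples show that the side hypotheses of Theorem B cannot be deleted.

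**Example 5: the hypothesis on $R$.** If $R$ consists of isomorphisms, (E) and (T) hold for every $L$.

For a less degenerate example, take finite-dimensional vector spaces, with $L$ the isomorphisms and $R$ the injections. Diagonals of nonzero spaces are not in $L^\sharp$. Nevertheless (T) holds for posets.

Write an injection as $f:V\to V\times W$. Put $\delta=0_!I\in PW$, where $I\in P(0)$ is the unit. Künneth gives $f_!a=a\boxtimes\delta$. For $c\in P(V\times W)$, it also shows that $c\boxtimes\delta$ is the pushforward of $c$ along $(v,w)\mapsto(v,w,0)$. Hence $c\boxtimes\delta$ is invariant under the shear $(v,w,w')\mapsto(v,w-w',w')$. Restricting to $w=w'$ gives
$$c\otimes\pi_W^*\delta=f_!f^*c.$$
Taking $c=b\otimes\pi_V^*a$ yields Frobenius.

**Example 6: the stability hypothesis.** Let $\mathsf C$ be the full subcategory of posets on the products of chains $\mathbf2^n\times\mathbf3^m$. Its isomorphisms permute coordinates, as one sees from the join-irreducible elements.

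Let $L$ consist of the maps $\tau\times g$, with $\tau$ an automorphism of $\mathbf2^n$ and $g$ any monotone map between powers of $\mathbf3$. Let $R$ consist of the maps $r\times\pi$, where $\pi$ is a product projection between powers of $\mathbf3$, and the components of $r:\mathbf2^n\to\mathbf2^{n'}$ are distinct projections or the constant top. This is a cartesian adequate triple, with pullbacks computed factorwise, and $R$ contains every $!_X$.

Every $B$ is a retract of some $B'=\mathbf3^k$. The zigzag
$$B\times B\longrightarrow B'\times B'\xleftarrow{\Delta}B'\longrightarrow B$$
therefore shows that $\Delta_B\in L^\sharp$.

Let $PT$ be the lattice of down-sets of $T$, with $k_!$ the down-closure of the image. Down-closure commutes with products, which gives Künneth. For the pullback of $r\times\pi$ along $1\times g$, both sides of Beck–Chevalley send a down-set $S$ to
$$\{(y,z)\mid \exists x,v:\ y\le r(x),\ (x,g(z),v)\in S\}.$$
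Yet Frobenius fails for the top point $f:1\to\mathbf2$, with $a$ the whole of $1$ and $b=\{0\}$.

For triples outside the side hypotheses of Theorem B, Theorem A and the stated sufficient conditions remain available, but I do not claim an exact criterion.
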